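# Inertial manifolds on squeezed Lipschitz domains: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain and let $\Omega_\epsilon$ be its image under $(x,y)\mapsto(x,\epsilon y)$. Consider the Neumann problem for $u_t=\Delta u+f(u)$ on $\Omega_\epsilon$, with $f$ dissipative and of polynomial growth. Prizzi and Rybakowski proved that, under a spectral gap condition, these problems have inertial $C^1$-manifolds of a common dimension, whose reduced flows converge in $C^1$ as $\epsilon\to0$. They verified the gap condition for a class of nicely decomposed domains. We give short, self-contained proofs of both results. The argument shows that the gap condition holds on every bounded Lipschitz domain, so it can be dropped from the hypotheses.

## 1. Introduction

Fix a bounded domain $\Omega\subset\mathbb R^2$ with Lipschitz boundary and a function $f\in C^1(\mathbb R\to\mathbb R)$ such that
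$$\limsup_{|s|\to\infty}f(s)/s<0,\qquad |f'(s)|\le C(1+|s|^\beta)\tag{1.1}$$
for some $C,\beta\ge0$. We study $u_t=\Delta u+f(u)$ with Neumann conditions on $\Omega_\epsilon=\{(x,\epsilon y)\mid(x,y)\in\Omega\}$, $0<\epsilon\le1$. Pulled back to $\Omega$, the problem becomes
$$\dot u+A_\epsilon u=\hat f(u),\tag{1.2}$$
where $\hat f(u)=f\circ u$ and $A_\epsilon$ is the self-adjoint operator in $L^2(\Omega)$ associated with the form
$$a_\epsilon(u,v)=\int_\Omega(u_xv_x+\epsilon^{-2}u_yv_y)\,dx\,dy,\qquad u,v\in H^1(\Omega).$$

Hale and Raugel [9] treated the region under the graph of a positive function. They found a limit equation on an interval and constructed convergent inertial manifolds. For general $\Omega$ the limit was identified by Prizzi and Rybakowski [12]. Its phase space is
$$H^1_s=\{u\in H^1(\Omega)\mid u_y=0\}.$$
The form $a_0(u,v)=\int_\Omega u_xv_x\,dx\,dy$ on $H^1_s$ defines a self-adjoint operator $A_0$ in the $L^2$-closure $L^2_s$ of $H^1_s$, and the limit equation is (1.2) with $\epsilon=0$. By [12], equation (1.2) has a global attractor $\mathcal A_\epsilon$ for each $\epsilon\in[0,1]$. All we use about $\mathcal A_\epsilon$ is that it is the union of the bounded full orbits.

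The main theorem of Prizzi and Rybakowski [13, Theorem 5.2] assumes that the eigenvalues of $A_0$ satisfy
$$\limsup_{\nu\to\infty}\frac{\lambda_{0,\nu+1}-\lambda_{0,\nu}}{\lambda_{0,\nu}^{1/2}}>0.\tag{1.3}$$
It provides $C^1$-manifolds of a fixed finite dimension that contain the attractors, are locally invariant for the unmodified equation, and converge in $C^1$ as $\epsilon\to0$. We use the term *inertial manifold* in this sense. Condition (1.3) is verified in [13, Theorem 4.8] for nicely decomposed domains whose vertical sections satisfy a further condition (C). That proof passes through a description of $A_0$ on a graph and a comparison of singular Sturm–Liouville problems.

We prove (1.3) for every $\Omega$ (Theorem 3.3), and then the full inertial manifold theorem (Theorem 4.1). The proof is short for four reasons.

1. A function in $H^1_s$ can be made to vanish on a grid of vertical lines of spacing $\tau$ by $O(1/\tau)$ linear conditions. A one-dimensional Poincaré inequality then gives (1.3), with no description of $A_0$.
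2. In a weighted $L^2$-space of trajectories, finite sums of eigenmodes are dense. The singular limit of the linear problem thus reduces to the continuity in $\lambda$ of the solution of $\dot c+\lambda c=\psi$.
3. The difference quotients of the manifold solve a fixed point equation that still makes sense at step zero. One continuity argument, with one weight, gives differentiability, continuity of the derivative and $C^1$-convergence.
4. The single functional $\int_\Omega u^q$ bounds the attractors, defines the cut-off and produces the positively invariant set. Neither the convergence of the semiflows nor the upper semicontinuity of the attractors is needed.

Several ingredients are borrowed. The cut-off in $L^q$ and the final transversality argument come from [13]. So does the use of interpolation to offset the Lipschitz constant, which there builds on an idea of Brunovský and Tereščák [4]. The Lyapunov–Perron method in weighted $L^2$-spaces is due to Miklavčič [11]; see also Zelik [15]. Extending difference quotients to step zero is Hadamard's classical device; for related treatments of fixed points see [1, 8]. Bounding eigenvalues by imposing linear constraints, and testing with $u^{q-1}$, are also classical.

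For other proofs of smoothness for a single equation see [5, 6, 15]. The theorem is carried over to curved squeezing in [14], with the proof of [13]. Arrieta and Santamaría [2, 3] obtain rates of convergence in an abstract setting. They assume a spectral gap, norm resolvent convergence and, for $C^1$-convergence, a Hölder continuous derivative of the nonlinearity. We know of no earlier proof of (1.3) for general Lipschitz domains.

We write $L^p$ and $H^1$ for $L^p(\Omega)$ and $H^1(\Omega)$, and $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2$.

## 2. Preliminaries

Let $(H^1_\epsilon,L^2_\epsilon)$ stand for $(H^1,L^2)$ if $\epsilon>0$ and for $(H^1_s,L^2_s)$ if $\epsilon=0$. On $H^1_\epsilon$ put
$$|u|_\epsilon^2=a_\epsilon(u,u)+|u|_{L^2}^2.$$
Then $|u|_{H^1}\le|u|_\epsilon$, with equality for $u\in H^1_s$.

The imbedding $H^1\subset L^p$ is compact for every $p<\infty$. The space $H^1_s$ is infinite-dimensional, since it contains the polynomials in $x$. Hence each $A_\epsilon$ has eigenvalues $0\le\lambda_{\epsilon,1}\le\lambda_{\epsilon,2}\le\dots\to\infty$, with eigenvectors $w_{\epsilon,j}$ forming an orthonormal basis of $L^2_\epsilon$.

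We use the following standard facts [10, §3.3]. If $g\colon H^1_\epsilon\to L^2_\epsilon$ is Lipschitzian on bounded sets, then $\dot u+A_\epsilon u=g(u)$ generates a local semiflow $\pi_{\epsilon,g}$ on $H^1_\epsilon$. It is global if $g$ is globally Lipschitzian. After the initial time, solutions lie in $D(A_\epsilon)$ and are differentiable in $L^2$. A continuous $H^1_\epsilon$-valued function is a solution exactly when it satisfies the variation of constants formula, that is, when its coefficients $c_j=\langle u,w_{\epsilon,j}\rangle$ satisfy
$$\dot c_j+\lambda_{\epsilon,j}c_j=\langle g(u),w_{\epsilon,j}\rangle,\qquad j\in\mathbb N.\tag{2.1}$$

The next lemma is [12, Theorem 3.3]. We include a proof.

**Lemma 2.1.** *Let $\epsilon_n\to0^+$. Then $\lambda_{\epsilon_n,j}\to\lambda_{0,j}$ for every $j$. Along a subsequence, $|w_{\epsilon_n,j}-w_j|_{\epsilon_n}\to0$ for every $j$, where $(w_j)$ is an orthonormal basis of $L^2_s$ with $A_0w_j=\lambda_{0,j}w_j$.*

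*Proof.* The min-max principle gives $\lambda_{\epsilon,j}\le\lambda_{0,j}$, so $|w_{\epsilon,j}|_\epsilon^2\le1+\lambda_{0,j}$. Along a diagonal subsequence, therefore, $\lambda_{\epsilon_n,j}\to\lambda_j\le\lambda_{0,j}$ and $w_{\epsilon_n,j}\to w_j\in H^1_s$, weakly in $H^1$ and strongly in $L^2$.

Testing the eigenvalue equation with elements of $H^1_s$ yields $A_0w_j=\lambda_jw_j$. The $w_j$ are orthonormal and the $\lambda_j$ are nondecreasing, so $\lambda_j\ge\lambda_{0,j}$. Thus $\lambda_j=\lambda_{0,j}$, whatever the subsequence, and the $w_j$ span every eigenspace of $A_0$. Finally,
$$|w_{\epsilon_n,j}-w_j|_{\epsilon_n}^2=(1+\lambda_{\epsilon_n,j})\bigl(1-2\langle w_{\epsilon_n,j},w_j\rangle\bigr)+1+\lambda_{0,j}\to0.\qquad\square$$

Enlarging $C$ and $\beta$, we may assume that $\beta$ is a positive integer. Set
$$q=2\beta+2,\qquad N(u)=\int_\Omega u^q\,dx\,dy=|u|_{L^q}^q.$$

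**Lemma 2.2.**

1. *We have $\hat f\in C^1(L^q\to L^2)$ and $\hat f(H^1_s)\subset L^2_s$. Both $\hat f$ and $D\hat f$ are bounded on bounded subsets of $L^q$.*
2. *There are $\delta,R>0$, independent of $\epsilon\in[0,1]$, such that every solution of (1.2) on an open interval satisfies*
$$\frac d{dt}N(u)\le\delta\,(R-N(u)).\tag{2.2}$$
*In particular, $N\le R$ on $\mathcal A_\epsilon$.*

*Proof.* Write $u_k=\max(-k,\min(u,k))$ for $k\in\mathbb N$.

(1) By (1.1) and dominated convergence, $u\mapsto f'\circ u$ is continuous from $L^q$ to $L^{q/\beta}$ and bounded on bounded sets. Since $\beta/q+1/q=1/2$, Hölder's inequality and the identity $f(u+z)-f(u)=\int_0^1f'(u+\theta z)z\,d\theta$ give the differentiability and the bounds. If $u\in H^1_s$, then $\hat f(u_k)\in H^1_s$ by the chain rule, and $\hat f(u_k)\to\hat f(u)$ in $L^2$.

(2) A solution is differentiable in $L^2$ and continuous in $L^{2q-2}$. From the identity $N(u)-N(v)=\langle u-v,\sum_{i=0}^{q-1}u^iv^{q-1-i}\rangle$ we therefore obtain
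$$\frac d{dt}N(u)=q\langle\hat f(u)-A_\epsilon u,\,u^{q-1}\rangle.$$
As $q$ is even, the chain rule gives $\langle A_\epsilon u,u_k^{q-1}\rangle=a_\epsilon(u,u_k^{q-1})\ge0$. Letting $k\to\infty$, we get $\langle A_\epsilon u,u^{q-1}\rangle\ge0$. By (1.1), $qf(s)s^{q-1}\le C'-\delta s^q$ for some $C',\delta>0$ and all $s$. This proves (2.2).

Consequently $e^{\delta t}(N(u(t))-R)$ is nonincreasing. Along a bounded full solution it tends to $0$ as $t\to-\infty$, so it is never positive. $\square$

## 3. Spectral gap condition

On each open rectangle in $\Omega$ with sides parallel to the axes, a function $u\in H^1_s$ agrees almost everywhere with an $H^1$-function of $x$ alone. So $u$ has a continuous representative, which is constant on every vertical segment in $\Omega$. We always use this representative. For $a\in\mathbb R$ and $\tau>0$ let
$$Z(a,\tau)=\{(x,y)\in\Omega\mid x\in a+\tau\mathbb Z\}.$$

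**Proposition 3.1.** *There is an $\ell>0$ such that for every $\tau>0$ some set $Z(a,\tau)$ has fewer than $\ell/\tau$ connected components.*

*Proof.* Cover $\partial\Omega$ by finitely many Lipschitz arcs, with first coordinates $\sigma_i\colon[0,1]\to\mathbb R$. Let $n(x)=\sum_i\#\sigma_i^{-1}(x)$. The one-dimensional area formula [7, §3.3] states that $\int_{\mathbb R}\#\sigma_i^{-1}(x)\,dx=\int_0^1|\sigma_i'|\,dt$. Hence we can choose a finite $\ell>\int_{\mathbb R}n\,dx$.

Each component of $Z(a,\tau)$ is a vertical segment, and is determined by its upper endpoint, which lies on $\partial\Omega$. So there are at most $\sum_{k\in\mathbb Z}n(a+k\tau)$ components. The mean of this sum over $a\in[0,\tau]$ is $\tau^{-1}\int_{\mathbb R}n\,dx<\ell/\tau$. $\square$

**Proposition 3.2.** *There are $m\in\mathbb N$ and $r>0$ such that, whenever $\tau\le r$ and $u\in H^1_s$ vanishes on some $Z(a,\tau)$,*
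$$|u|_{L^2}^2\le m\tau^2a_0(u,u).$$

*Proof.* For each point of $\overline\Omega$ there are a neighborhood $O$, a nonvertical vector $b$ and an $r>0$ such that $z+[0,r]b\subset\Omega$ for all $z\in O\cap\Omega$. This is clear at interior points. Near a boundary point, $\Omega$ is the region above a Lipschitz graph in rotated coordinates, and any $b$ close to the upward direction of those coordinates will do.

By compactness and rescaling we obtain one $r>0$ and vectors $b_1,\dots,b_m$, each with first component $\pm1$, such that every $z\in\Omega$ satisfies $z+[0,r]b_i\subset\Omega$ for some $i$.

For such $z$ and $i$, the segment $z+[0,\tau]b_i$ meets $Z(a,\tau)$. Along it, $u$ is absolutely continuous, has derivative $\pm u_x$ and has a zero. Extend $u_x$ by zero outside $\Omega$. The Cauchy–Schwarz inequality gives
$$|u(z)|^2\le\tau\sum_{i=1}^m\int_0^\tau|u_x(z+tb_i)|^2\,dt\qquad\text{for a.e. }z\in\Omega.$$
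Now integrate with respect to $z$. $\square$

**Theorem 3.3.** *For every bounded Lipschitz domain $\Omega\subset\mathbb R^2$ there is a $c>0$ such that $\lambda_{0,\nu}\ge c^2\nu^2$ for all large $\nu$. Moreover,*
$$\limsup_{\nu\to\infty}\bigl(\lambda_{0,\nu+1}^{1/2}-\lambda_{0,\nu}^{1/2}\bigr)\ge c,\tag{3.1}$$
*and the gap condition (1.3) holds.*

*Proof.* Let $\nu\ge\ell/r$ and $\tau=\ell/\nu$. Choose $a$ so that $Z(a,\tau)$ has fewer than $\nu$ components. Vanishing on a component is a single linear condition on $u\in H^1_s$. Hence some $u\ne0$ in the span of $w_{0,1},\dots,w_{0,\nu}$ vanishes on $Z(a,\tau)$. Proposition 3.2 then gives $1\le m\tau^2\lambda_{0,\nu}$, which is the first claim with $c=1/(\ell\sqrt m)$.

If (3.1) failed, summing the increments would give $\lambda_{0,\nu}^{1/2}<c\nu$ for large $\nu$, a contradiction. Finally, the quotient in (1.3) is at least $\lambda_{0,\nu+1}^{1/2}-\lambda_{0,\nu}^{1/2}$. $\square$

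## 4. Inertial manifolds

We begin with the cut-off. Choose $\chi\in C^1(\mathbb R\to\mathbb R)$ with compact support and $\chi=1$ on $[0,R+2]$, and put
$$g(u)=\chi(N(u))\,\hat f(u).$$
Since $N$ is a continuous polynomial on $L^q$, Lemma 2.2 shows that $g\in C^1(L^q\to L^2)$, that $g$ is bounded, and that $\|Dg\|\le L$ on $L^q$ for some $L>0$. In particular, $g$ is a globally Lipschitzian $C^1$-map from $H^1$ to $L^2$. It maps $H^1_s$ into $L^2_s$, and it equals $\hat f$ wherever $N\le R+2$.

Next we fix coordinates. Given $\nu$ with $\lambda_{0,\nu}<\lambda_{0,\nu+1}$, let $P_\epsilon$ be the orthogonal projection of $L^2$ onto $X_\epsilon=\operatorname{span}(w_{\epsilon,1},\dots,w_{\epsilon,\nu})$. The projection $P_0$ does not depend on the choice of eigenvectors, so Lemma 2.1 implies
$$P_\epsilon\to P_0\quad\text{and}\quad A_\epsilon P_\epsilon\to A_0P_0\qquad\text{in }\mathcal L(L^2,L^2)\text{ as }\epsilon\to0.\tag{4.1}$$
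Let $E_0\xi=\sum_{j\le\nu}\xi_jw_{0,j}$. Call a family of linear $L^2$-isometries $E_\epsilon\colon\mathbb R^\nu\to X_\epsilon$ *coherent* if $E_\epsilon\xi\to E_0\xi$ in $L^2$ as $\epsilon\to0$, for every $\xi$. Coherent families exist by (4.1): for small $\epsilon$, apply the Gram–Schmidt process to $P_\epsilon w_{0,1},\dots,P_\epsilon w_{0,\nu}$. (Projected eigenvectors also serve as coordinates in [2, 3].)

**Theorem 4.1.** *Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain, let $f$ satisfy (1.1), and let $g$ be as above. There is a $\nu$ with $\lambda_{0,\nu}<\lambda_{0,\nu+1}$ for which the following holds. For every coherent family $(E_\epsilon)$ there are an $\epsilon_0>0$, a bounded open set $U\subset H^1$, an open set $V\subset\mathbb R^\nu$ and maps $\Lambda_\epsilon\in C^1(\mathbb R^\nu\to H^1_\epsilon)$, $0\le\epsilon<\epsilon_0$, with these properties.*

1. *$P_\epsilon\circ\Lambda_\epsilon=E_\epsilon$, and the manifold $\mathcal M_\epsilon=\Lambda_\epsilon(\mathbb R^\nu)$ is invariant for $\pi_{\epsilon,g}$. The reduced equation on it is $\dot\xi=v_\epsilon(\xi)$, where*
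$$v_\epsilon(\xi)=E_\epsilon^{-1}\bigl(-A_\epsilon E_\epsilon\xi+P_\epsilon g(\Lambda_\epsilon(\xi))\bigr).$$
2. *If $\epsilon_n\to0^+$ and $\xi_n\to\xi$, then*
$$|\Lambda_{\epsilon_n}(\xi_n)-\Lambda_0(\xi)|_{\epsilon_n}+\sum_{j=1}^\nu|\partial_j\Lambda_{\epsilon_n}(\xi_n)-\partial_j\Lambda_0(\xi)|_{\epsilon_n}\to0,\tag{4.2}$$
$$|v_{\epsilon_n}(\xi_n)-v_0(\xi)|+\sum_{j=1}^\nu|\partial_jv_{\epsilon_n}(\xi_n)-\partial_jv_0(\xi)|\to0.\tag{4.3}$$
3. *$g=\hat f$ on $U$, $\mathcal A_\epsilon\subset\Lambda_\epsilon(V)\subset U$, and $\Lambda_\epsilon(V)$ is positively invariant for the original semiflow $\pi_{\epsilon,\hat f}$.*

*Remark.* In [13] the coordinates are $E_\epsilon\xi=\sum_{j\le\nu}\xi_jw_{\epsilon,j}$, and the proof uses the convergence of these eigenvectors. Coherence makes that convention explicit. It is necessary for (4.2), as one sees by applying $P_{\epsilon_n}$. If the eigenvectors converge to the $w_{0,j}$ only along a sequence $\epsilon_n\to0$, use them for these values of $\epsilon$ and use the Gram–Schmidt coordinates for the others. This family is coherent, so that case is covered too.

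We now choose $\nu$ and a weight $\mu$. By (3.1) there is a $\kappa>0$ such that $\lambda_{0,\nu+1}^{1/2}-\lambda_{0,\nu}^{1/2}>2\kappa$ for infinitely many $\nu$. For such a $\nu$, let $\mu^{1/2}$ be the midpoint of these two square roots.

As $H^1\subset L^q$ is compact, Ehrling's inequality $|u|_{L^q}^2\le\eta|\nabla u|_{L^2}^2+C_\eta|u|_{L^2}^2$ holds for every $\eta>0$. So we can fix $\nu$ so large that $\mu\ge1$ and
$$|u|_{L^q}^2\le\Bigl(\frac\kappa{2L}\Bigr)^2\bigl(|\nabla u|_{L^2}^2+\mu|u|_{L^2}^2\bigr),\qquad u\in H^1.\tag{4.4}$$
By Lemma 2.1 there is an $\epsilon_0\in\,]0,1]$ such that $\lambda_{\epsilon,\nu}^{1/2}+\kappa<\mu^{1/2}<\lambda_{\epsilon,\nu+1}^{1/2}-\kappa$ for $0\le\epsilon<\epsilon_0$. From now on $\epsilon$ lies in this range. Factoring a difference of squares, we get
$$|\lambda_{\epsilon,j}-\mu|\ge\kappa(\lambda_{\epsilon,j}+\mu)^{1/2}\ge\kappa,\qquad j\in\mathbb N.\tag{4.5}$$

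For a Banach space $F$, let $L^2_\mu(F)$ be the space of $F$-valued $L^2$-functions on $]-\infty,0]$ with respect to the finite measure $e^{2\mu t}dt$. Put
$$H=L^2_\mu(L^2),\qquad Y=L^2_\mu(L^q),$$
and write $\|\cdot\|$ for the norm of $L^2_\mu(\mathbb R)$.

Given $\lambda\ne\mu$, $\alpha\in\mathbb R$ and $\psi\in L^2_\mu(\mathbb R)$, consider the scalar problem
$$\dot c+\lambda c=\psi,\qquad c\in L^2_\mu(\mathbb R),\qquad\text{with }c(0)=\alpha\text{ in case }\lambda<\mu.\tag{4.6}$$
It has at most one solution, because $e^{-\lambda t}$ belongs to $L^2_\mu(\mathbb R)$ only for $\lambda<\mu$. The solution $S_\lambda(\alpha,\psi)$ is linear in $(\alpha,\psi)$ and explicit. Namely, $S_\lambda(\alpha,0)$ is $\alpha e^{-\lambda t}$ for $\lambda<\mu$ and $0$ for $\lambda>\mu$, while
$$e^{\mu t}S_\lambda(0,\psi)(t)=\int_{-\infty}^0\gamma_\lambda(t-s)e^{\mu s}\psi(s)\,ds,\qquad
\gamma_\lambda(t)=\begin{cases}e^{(\mu-\lambda)t}\mathbf 1_{t>0},&\lambda>\mu,\\-e^{(\mu-\lambda)t}\mathbf 1_{t<0},&\lambda<\mu.\end{cases}$$
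The inequalities of Young and Cauchy–Schwarz give
$$\|S_\lambda(0,\psi)\|\le\frac{\|\psi\|}{|\lambda-\mu|},\qquad\sup_{t\le0}e^{2\mu t}|S_\lambda(0,\psi)(t)|^2\le\frac{\|\psi\|^2}{2|\lambda-\mu|}.\tag{4.7}$$
The kernel $\gamma_\lambda$ depends continuously on $\lambda\ne\mu$ in $L^1(\mathbb R)\cap L^2(\mathbb R)$. Hence both $S_\lambda(\alpha,\psi)\in L^2_\mu(\mathbb R)$ and its value at $t=0$ are continuous in $\lambda$.

For $p\in L^2$ and $h\in H$ define
$$T_\epsilon(p,h)=\sum_{j=1}^\infty S_{\lambda_{\epsilon,j}}\bigl(\langle p,w_{\epsilon,j}\rangle,\langle h,w_{\epsilon,j}\rangle\bigr)\,w_{\epsilon,j}.$$
This linear operator does not depend on the choice of eigenvectors. We measure its values by
$$[u]_\epsilon=\|u\|_Y+|u(0)|_\epsilon.$$

**Lemma 4.2.**

1. *The series converges in $H^1_\epsilon$, locally uniformly in $t\le0$. With $K$ independent of $\epsilon$,*
$$\|T_\epsilon(0,h)\|_Y\le\frac1{2L}\|h\|_H,\qquad[T_\epsilon(p,h)]_\epsilon\le K\bigl(|p|_{L^2}+\|h\|_H\bigr).\tag{4.8}$$
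2. *Suppose that either $\epsilon_n=\epsilon$ for all $n$, or $\epsilon_n\to0^+$ and $\epsilon=0$. If $(p_n,h_n)\to(p,h)$ in $L^2\times H$, where $p\in L^2_\epsilon$ and $h\in L^2_\mu(L^2_\epsilon)$, then*
$$[T_{\epsilon_n}(p_n,h_n)-T_\epsilon(p,h)]_{\epsilon_n}\to0.$$

*Proof.* (1) Let $c_j$ be the coefficients of $T_\epsilon(0,h)$. By (4.5), $(1+\lambda_{\epsilon,j})/|\lambda_{\epsilon,j}-\mu|\le1+(1+\mu)/\kappa$. So (4.7) and Bessel's inequality give
$$\sum_j(1+\lambda_{\epsilon,j})\sup_{t\le0}e^{2\mu t}|c_j(t)|^2\le\Bigl(1+\frac{1+\mu}\kappa\Bigr)\|h\|_H^2.$$
This proves the convergence and bounds the value at $t=0$. By (4.4), (4.7) and (4.5),
$$\|T_\epsilon(0,h)\|_Y^2\le\Bigl(\frac\kappa{2L}\Bigr)^2\sum_j(\lambda_{\epsilon,j}+\mu)\|c_j\|^2\le\frac{\|h\|_H^2}{4L^2}.$$
The remaining part is $T_\epsilon(p,0)=\sum_{j\le\nu}e^{-\lambda_{\epsilon,j}t}\langle p,w_{\epsilon,j}\rangle w_{\epsilon,j}$. It obeys a uniform bound because $|w_{\epsilon,j}|_\epsilon^2\le1+\mu$ and $\|e^{-\lambda_{\epsilon,j}t}\|^2\le1/(2\kappa)$ for $j\le\nu$.

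(2) The first case follows from (4.8). In the second it suffices to show that every subsequence has a further subsequence along which the claim holds. So we may assume that $|w_{\epsilon_n,j}-w_j|_{\epsilon_n}\to0$ as in Lemma 2.1.

Given $\eta>0$, choose finite sums $p'=\sum\alpha_jw_j$ and $h'=\sum\psi_jw_j$ with $|p-p'|_{L^2}+\|h-h'\|_H<\eta$. Let $p_n'$ and $h_n'$ be the same sums with $w_{\epsilon_n,j}$ in place of $w_j$. Then $(p_n',h_n')\to(p',h')$. Moreover, the finite sum
$$T_{\epsilon_n}(p_n',h_n')-T_0(p',h')=\sum_j\bigl(S_{\lambda_{\epsilon_n,j}}(\alpha_j,\psi_j)w_{\epsilon_n,j}-S_{\lambda_{0,j}}(\alpha_j,\psi_j)w_j\bigr)$$
tends to zero in $[\cdot]_{\epsilon_n}$, term by term. Since $[\cdot]_{\epsilon_n}=[\cdot]_0$ on the range of $T_0$, (4.8) yields
$$\limsup_{n\to\infty}\,[T_{\epsilon_n}(p_n,h_n)-T_0(p,h)]_{\epsilon_n}\le2K\eta.\qquad\square$$

*Proof of Theorem 4.1.*

*Step 1: the contraction.* Since $g$ is bounded and $L$-Lipschitzian, (4.8) shows that
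$$h\mapsto g\circ T_\epsilon(E_\epsilon\xi,h)$$
is a contraction of $H$ with constant $1/2$. Let $h_\epsilon(\xi)$ be its fixed point, and put
$$u_\epsilon(\xi)=T_\epsilon(E_\epsilon\xi,h_\epsilon(\xi)),\qquad\Lambda_\epsilon(\xi)=u_\epsilon(\xi)(0).$$
The condition at $t=0$ in (4.6) gives $P_\epsilon\Lambda_\epsilon(\xi)=E_\epsilon\xi$.

*Step 2: global invariance.* The function $u_\epsilon(\xi)$ is continuous in $H^1_\epsilon$ and satisfies (2.1). So it is a solution of $\pi_{\epsilon,g}$ on $]-\infty,0]$.

Conversely, let $u\in Y$ be such a solution, and define $\xi$ by $P_\epsilon u(0)=E_\epsilon\xi$. Uniqueness in (4.6) gives $u=T_\epsilon(E_\epsilon\xi,g\circ u)$. Thus $g\circ u$ is the fixed point of Step 1, and $u=u_\epsilon(\xi)$.

Therefore $\mathcal M_\epsilon$ consists of the values at $t=0$ of those full solutions of $\pi_{\epsilon,g}$ whose restriction to $]-\infty,0]$ lies in $Y$. This class of solutions is preserved by time translations, so $\mathcal M_\epsilon$ is invariant. Applying $E_\epsilon^{-1}P_\epsilon$ to the equation gives $\dot\xi=v_\epsilon(\xi)$.

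By Lemma 2.2, $g=\hat f$ on $\mathcal A_\epsilon$. Hence the class contains all bounded full solutions of (1.2), and $\mathcal A_\epsilon\subset\mathcal M_\epsilon$.

*Step 3: difference quotients.* For $u,z\in L^q$ and $s\in\mathbb R$ let
$$G(u,z,s)=\int_0^1Dg(u+\theta sz)z\,d\theta=\begin{cases}\bigl(g(u+sz)-g(u)\bigr)/s,&s\ne0,\\Dg(u)z,&s=0.\end{cases}$$
This map is continuous, is $L$-Lipschitzian in $z$, and vanishes for $z=0$. Since $L^2_\epsilon$ is closed, $G(u,z,s)\in L^2_\epsilon$ for $u,z\in H^1_\epsilon$.

Applied pointwise in $t$, $G$ defines a continuous map $Y\times Y\times\mathbb R\to H$. Indeed, by the Lipschitz bound it suffices to check continuity in $(u,s)$ for fixed $z$. This follows by passing to subsequences that converge for almost every $t$ and using dominated convergence, with $|G(u(t),z(t),s)|_{L^2}\le L|z(t)|_{L^q}$.

Let $e$ be the $j$-th unit vector of $\mathbb R^\nu$. For every $s$, including $s=0$, the map
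$$k\mapsto G\bigl(u_\epsilon(\xi),T_\epsilon(E_\epsilon e,k),s\bigr)$$
is a contraction of $H$ with constant $1/2$. Let $k_\epsilon(\xi,s)$ be its fixed point, and put $z_\epsilon(\xi,s)=T_\epsilon(E_\epsilon e,k_\epsilon(\xi,s))$. For $s\ne0$, the linearity of $T_\epsilon$ shows that $(h_\epsilon(\xi+se)-h_\epsilon(\xi))/s$ is a fixed point. Hence
$$z_\epsilon(\xi,s)(0)=\frac{\Lambda_\epsilon(\xi+se)-\Lambda_\epsilon(\xi)}s,\qquad s\ne0.\tag{4.9}$$

*Step 4: smoothness and convergence.* Let $(\xi_n,s_n)\to(\xi,s)$, and let $\epsilon_n$ and $\epsilon$ be as in either case of Lemma 4.2(2). Write $h_n,u_n,k_n,z_n$ for the objects of Steps 1 and 3 at $(\epsilon_n,\xi_n,s_n)$, and $h,u,k,z$ for those at $(\epsilon,\xi,s)$. Both $h=g\circ u$ and $k=G(u,z,s)$ take values in $L^2_\epsilon$, so Lemma 4.2(2) applies to them.

The fixed point of a contraction $\Gamma$ with constant $1/2$ lies within $2\|\Gamma(x)-x\|$ of any point $x$. Taking $x=h$, we obtain from Lemma 4.2(2)
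$$\|h_n-h\|_H\le2\bigl\|g\circ T_{\epsilon_n}(E_{\epsilon_n}\xi_n,h)-g\circ T_\epsilon(E_\epsilon\xi,h)\bigr\|_H\to0.$$
The same lemma now gives $[u_n-u]_{\epsilon_n}\to0$. Taking $x=k$ and using the continuity of $G$, we get in the same way
$$\|k_n-k\|_H\le2\bigl\|G(u_n,T_{\epsilon_n}(E_{\epsilon_n}e,k),s_n)-G(u,T_\epsilon(E_\epsilon e,k),s)\bigr\|_H\to0,$$
and then $[z_n-z]_{\epsilon_n}\to0$. In particular,
$$|u_n(0)-u(0)|_{\epsilon_n}+|z_n(0)-z(0)|_{\epsilon_n}\to0.\tag{4.10}$$

First take $\epsilon_n=\epsilon$. By (4.9) and (4.10), $\partial_j\Lambda_\epsilon(\xi)$ exists, equals $z_\epsilon(\xi,0)(0)$ and is continuous in $\xi$. So $\Lambda_\epsilon$ is of class $C^1$, and assertion (1) is proved.

Next take $\epsilon_n\to0^+$ and $s_n=s=0$. Then (4.10), for $j=1,\dots,\nu$, is (4.2). In terms of the adjoint $E_\epsilon^*=E_\epsilon^{-1}P_\epsilon$ we have
$$v_\epsilon(\xi)=E_\epsilon^*\bigl(g(\Lambda_\epsilon(\xi))-A_\epsilon P_\epsilon E_\epsilon\xi\bigr).$$
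By coherence, $E_\epsilon\to E_0$ and $E_\epsilon^*\to E_0^*$ in operator norm. So (4.3) follows from (4.1), (4.2) and the chain rule. This proves assertion (2).

*Step 5: the sets $U$ and $V$.* Put $W_\epsilon=N\circ\Lambda_\epsilon$. Since
$$|\xi|=|P_\epsilon\Lambda_\epsilon(\xi)|_{L^2}\le|\Omega|^{1/2-1/q}\,W_\epsilon(\xi)^{1/q},$$
one closed ball $B\subset\mathbb R^\nu$ contains all the sets $\{W_\epsilon\le R+1\}$. Let $\rho=1+\max_B|\Lambda_0|_{H^1}$ and define
$$V=\{\xi\mid W_0(\xi)<R+1\},\qquad U=\{u\in H^1\mid N(u)<R+2,\ |u|_{H^1}<\rho\}.$$
Both sets are open and bounded, and $g=\hat f$ on $U$.

The set $\Sigma=\{W_0=R+1\}$ is compact and contains $\partial V$. For $\xi\in\Sigma$, the solution on $\mathcal M_0$ through $\Lambda_0(\xi)$ has $N<R+2$ for small $|t|$, so it solves (1.2) there. Thus (2.2) gives $\nabla W_0\cdot v_0\le-\delta$ on $\Sigma$.

By assertion (2) and compactness, $\Lambda_\epsilon\to\Lambda_0$ in $H^1$ and $v_\epsilon\to v_0$, uniformly on $B$. After decreasing $\epsilon_0$ we therefore have, for $0\le\epsilon<\epsilon_0$,
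$$|W_\epsilon-W_0|<1\ \text{ and }\ |\Lambda_\epsilon|_{H^1}<\rho\ \text{ on }B,\qquad\nabla W_0\cdot v_\epsilon<0\ \text{ on }\Sigma.$$

The first two inequalities give $\Lambda_\epsilon(V)\subset U$. By Step 2 and Lemma 2.2, each point of $\mathcal A_\epsilon$ has the form $\Lambda_\epsilon(\xi)$ with $W_\epsilon(\xi)\le R$. Then $\xi\in B$ and $W_0(\xi)<R+1$, so $\mathcal A_\epsilon\subset\Lambda_\epsilon(V)$.

By the third inequality, no solution of $\dot\xi=v_\epsilon(\xi)$ can leave $V$ in forward time: at a first exit time it would lie in $\Sigma$ with $\frac d{dt}W_0(\xi)\ge0$. So $\Lambda_\epsilon(V)$ is positively invariant for $\pi_{\epsilon,g}$. As it lies in $U$, it is also positively invariant for $\pi_{\epsilon,\hat f}$. This proves assertion (3). $\square$

## 5. Final remarks

Section 4 uses Section 3 only through (3.1). Section 3, in turn, uses only that $\partial\Omega$ has finite length and that segments of a fixed length, in finitely many nonvertical directions, can be drawn inside $\Omega$ from all of its points. The vertical sections may branch infinitely often, in which case the limit problem does not live on a finite graph.

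The exponent $2$ in Theorem 3.3 is optimal, because $\lambda_{0,\nu}=O(\nu^2)$ on every bounded Lipschitz domain [13, Proposition 4.1]. This upper bound was not needed above.

## References

[1] S. Arora, H. Browne and D. Daners, *An alternative approach to Fréchet derivatives*, arXiv:1910.11531.

[2] J. M. Arrieta and E. Santamaría, *Estimates on the distance of inertial manifolds*, Discrete Contin. Dyn. Syst. 34 (2014); arXiv:1305.2771.

[3] J. M. Arrieta and E. Santamaría, *$C^{1,\theta}$-estimates on the distance of inertial manifolds*, arXiv:1704.03017.

[4] P. Brunovský and I. Tereščák, *Regularity of invariant manifolds*, J. Dynam. Differential Equations 3 (1991), 313–337.

[5] S.-N. Chow, K. Lu and G. R. Sell, *Smoothness of inertial manifolds*, J. Math. Anal. Appl. 169 (1992), 283–312.

[6] R. Czaja, P. Kalita and A. N. Oliveira-Sousa, *$C^1$ invariant, stable and inertial manifolds for non-autonomous dynamical systems*, arXiv:2508.00165.

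[7] L. C. Evans and R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.

[8] H. Glöckner, *Finite order differentiability properties, fixed points and implicit functions over valued fields*, arXiv:math/0511218.

[9] J. K. Hale and G. Raugel, *Reaction-diffusion equation on thin domains*, J. Math. Pures Appl. 71 (1992), 33–95.

[10] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.

[11] M. Miklavčič, *A sharp condition for existence of an inertial manifold*, J. Dynam. Differential Equations 3 (1991), 437–456.

[12] M. Prizzi and K. P. Rybakowski, *The effect of domain squeezing upon the dynamics of reaction-diffusion equations*, J. Differential Equations 173 (2001), 271–320.

[13] M. Prizzi and K. P. Rybakowski, *Inertial manifolds on squeezed domains*, arXiv:math/0209002. Statement numbers refer to this version.

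[14] M. Prizzi and K. P. Rybakowski, *On inertial manifolds for reaction-diffusion equations on genuinely high-dimensional thin domains*, Studia Math. 154 (2003), 253–275.

[15] S. Zelik, *Inertial manifolds and finite-dimensional reduction for dissipative PDEs*, Proc. Roy. Soc. Edinburgh Sect. A 144 (2014); arXiv:1303.4457.
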